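\documentclass[11pt, reqno]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lmax}{\lambda_{max}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Short proofs for the extreme statistics of\\ noncolliding Brownian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof, from first principles, of the limit theorem for the largest eigenvalue of a GUE matrix added to a matrix with equally spaced eigenvalues. We also give direct proofs of the two theorems that accompany it in a recent paper of Rahman: the Airy process limit of Dyson's Brownian motion, here under a weaker hypothesis, and a Fredholm determinant formula for point-to-line last passage percolation.
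\end{abstract}

\section{Introduction}

The eigenvalues of a Hermitian Brownian motion never meet, and the law of the top one can be expressed by determinants. Rahman \cite{Rah} proves three theorems about this top particle and related models. He deduces them from a formula for Brownian last passage percolation with a boundary. That formula is obtained as a scaling limit of a geometric model, which is solved by the method of Matetski and Remenik \cite{MR}. Further identities in law then carry it over to the models in the theorems.

This article proves the three theorems without that apparatus. Our main goal is Theorem \ref{thm:1}, whose whole proof is in Sections \ref{sec:drift} and \ref{sec:arith}. The proofs assume only textbook analysis and probability, including the facts about Fredholm determinants listed in Section \ref{sec:prelim}. We now state the theorems and compare each proof with earlier ones.

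\subsection{The largest eigenvalue for an equally spaced spectrum}

Let $H(t)$ be standard Brownian motion, started at zero, in the space of $n\times n$ Hermitian matrices with inner product $\mathrm{tr}(XY)$. Thus $H(1)$ is a GUE matrix with $\E|H_{ij}(1)|^2=1$. The law of $H$ is invariant under unitary conjugation.

Let $\gamma_{ver}$ be the line $\Re z=1$, oriented upwards. Let $\gamma_{rec}$ be the counterclockwise boundary of the half-strip $\{\Re\zeta\le 1/2,\ |\Im\zeta|\le 1/2\}$.

\begin{thm}[{\cite[Theorem 1]{Rah}}]\label{thm:1}
Fix $\Delta>0$, and let $H_n^{\mathrm{reg}}$ be a deterministic Hermitian matrix with eigenvalues $\lambda^n_1-\Delta(i-1)$, $1\le i\le n$. For every $a\in\R$,
$$\lim_{n\to\infty}\PP\Big(\Delta\big(\lmax(H_n^{\mathrm{reg}}+H(1))-\lambda_1^n\big)-\log(n-1)\le a\Big)=\det(I-K_\Delta)_{L^2[a,\infty)},$$
where
$$K_\Delta(x,y)=\frac1{(2\pi\ii)^2}\int_{\gamma_{rec}}d\zeta\int_{\gamma_{ver}}dz\;
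\frac{e^{\Delta^2z^2/2-yz}}{e^{\Delta^2\zeta^2/2-x\zeta}}\,\frac{\Gamma(\zeta)}{\Gamma(z)}\,\frac1{z-\zeta}.$$
\end{thm}

The kernel $K_\Delta$ is the critical kernel that Liu, Wang and Wang \cite{LWW} found for products of Ginibre matrices. For the present model, the edge limit was computed by Akemann, Burda and Kieburg \cite{ABK} and proved for the whole line ensemble by Ahn \cite{Ahn}; see \cite{Mir} for a recent extension. The closest arguments to ours are those of \cite{ABK,Ahn}. They start from the correlation kernel of Br\'ezin--Hikami \cite{BH} and Johansson \cite{Jo1}, which rests on the Harish-Chandra--Itzykson--Zuber integral, and then use asymptotics of the Gamma function.

We reach the same finite-$n$ kernel by computing one Laplacian and using Lagrange interpolation. No unitary integral, path conditioning or correlation function is needed. We keep the kernel as a finite sum, as in \cite{ABK}. All the estimates then reduce to the inequality $\binom mj\le m^j/j!$ and the product formula for $\sinh$. The Laplacian identity is due to Harish-Chandra \cite{HC}. The idea of weighting independent Brownian motions by a signed determinant built from Lagrange polynomials is that of Katori and Tanemura \cite{KT}.

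\subsection{Dyson's Brownian motion and the Airy process}

Write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. Let $\mathcal L$ consist of the two rays $\arg w=\pm4\pi/5$. Let $\mathcal R$ be the segment from $1-\ii\sqrt3$ to $1+\ii\sqrt3$, continued to infinity along the rays $\arg z=\pm\pi/3$. Orient both upwards, and put
\begin{equation}\label{eq:J}
J(\sigma,x;\tau,y)=\frac1{(2\pi\ii)^2}\int_{\mathcal L}dw\int_{\mathcal R}dz\;
\frac{e^{z^3/3+\tau z^2-yz}}{e^{w^3/3+\sigma w^2-xw}}\,\frac1{z-w}.
\end{equation}
This is the kernel $J_{Airy}$ of \cite{Rah}, where the contours are vertical. Indeed, with either choice, substituting $(z-w)^{-1}=\int_0^\infty e^{-u(z-w)}du$ gives
$$e^{\frac23(\tau^3-\sigma^3)+\tau y-\sigma x}\int_0^\infty e^{u(\tau-\sigma)}\mathrm{Ai}(x+\sigma^2+u)\,\mathrm{Ai}(y+\tau^2+u)\,du.$$
The parabolic Airy process $\mathcal A$ is specified as follows; see \cite[Proposition 2.3]{Jo2} and \cite[Section 1.2.1]{Rah}. For $\tau_1<\dots<\tau_k$, the probability $\PP(\mathcal A(\tau_r)\le\xi_r,\ 1\le r\le k)$ is the Fredholm determinant, on $\{1,\dots,k\}\times[0,\infty)$, of the kernel
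\begin{equation}\label{eq:airy}
(r,x;s,y)\mapsto-p_{2(\tau_s-\tau_r)}(y+\xi_s-x-\xi_r)\ind{r<s}+J(\tau_r,x+\xi_r;\tau_s,y+\xi_s).
\end{equation}

Let $H_n^0$ be a deterministic Hermitian matrix with eigenvalues $\nu_1,\dots,\nu_n$, which depend on $n$. Define $b_n>\max_j\nu_j$, $a_n$ and $d_n$ by
$$\frac1n\sum_j\frac1{(b_n-\nu_j)^2}=1,\qquad a_n=b_n+\frac1n\sum_j\frac1{b_n-\nu_j},\qquad d_n^3=\frac1n\sum_j\frac1{(b_n-\nu_j)^3}.$$

\begin{thm}\label{thm:2}
Suppose that $d_nn^{1/3}(b_n-\max_j\nu_j)\to\infty$. Then the finite dimensional laws of
$$\bar\lambda_n(\tau)=\frac{\lmax\Big(H_n^0+H\big(\frac{1-2d_n^2\tau n^{-1/3}}n\big)\Big)-a_n-2\tau d_n^2(b_n-a_n)n^{-1/3}}{d_nn^{-2/3}}$$
converge to those of $\mathcal A(\tau)$.
\end{thm}

This contains \cite[Theorem 2]{Rah}, where convergence in law is also taken in the finite dimensional sense. The hypothesis there is $0<\alpha\le b_n-\nu_j\le\beta$ for all $j$ and all large $n$. It gives $d_n\ge1/\beta$, so it implies ours. Claeys, Neuschel and Venker \cite{CNV} prove a related theorem.

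Straight contours for this model go back to Johansson \cite{Jo3,Jo4}. Following him, \cite{Rah} cuts the double integral into nine local and remote pieces. With our angles, one inequality holds along the full length of the rays (Lemma \ref{lem:rays}), and dominated convergence applies directly.

\subsection{Point-to-line last passage percolation}

Fix $\beta_1,\dots,\beta_n>0$. For $i,j\ge1$ with $i+j\le n+1$, let $\omega_{i,j}$ be independent exponential variables with rates $\beta_i+\beta_{n+1-j}$. Let $\Pi_{flat}$ be the largest total weight of an up/right path from $(1,1)$ to the line $i+j=n+1$.

\begin{thm}[{\cite[Theorem 3]{Rah}}]\label{thm:3}
For $a\in\R$, we have $\PP(\Pi_{flat}\le a)=\det(I-K)_{L^2[\max\{a,0\},\infty)}$, where
$$K(x,y)=-\frac1{2\pi\ii}\oint dw\,e^{-(x+y)w}\prod_{i=1}^n\frac{\beta_i+w}{\beta_i-w}$$
and the contour goes once counterclockwise around all the $\beta_i$.
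\end{thm}

The proof in \cite{Rah} takes a long time limit of the Brownian formula and uses a theorem of FitzGerald and Warren \cite{FW}, which identifies $\Pi_{flat}$ with the supremum of a top eigenvalue. O'Connell has a ratio of determinants for that supremum, reported in \cite[Section 1.3]{Rah}. Bisi and Zygouras \cite{BZ} obtain point-to-line determinants from symplectic Schur functions.

We instead check that an explicit determinant solves the backward equation of a finite Markov chain. This method of verification is that of Sch\"utz \cite{Sch}; see \cite{RS} for inhomogeneous rates. Determinants of a similar form appear in \cite{FW}.

\begin{rem}
We neither use nor reprove the auxiliary formula \cite[Theorem 4]{Rah}, which needs amending when there is a boundary and more than one time. Take one driftless Brownian motion and the zero boundary. For $x,y>0$ the kernel there is $2p_t(y)-p_{t-s}(y-x)\ind{s<t}$. At times $1,2$ and levels $0,0$, its Fredholm series is $1-2+\frac34<0$. The three theorems above are not affected.
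\end{rem}

\section{Preliminaries}\label{sec:prelim}

Let $\Omega$ be a finite disjoint union of half-lines, with Lebesgue measure. For a kernel $K$ on $\Omega$,
$$\det(I-K)=\sum_{q\ge0}\frac{(-1)^q}{q!}\int_{\Omega^q}\det[K(x_i,x_j)]_{i,j=1}^q\,dx .$$
Conjugation, meaning multiplication of $K(x,y)$ by $c(y)/c(x)$, does not change this series. Call a family of kernels \emph{dominated} if, after a common conjugation, they satisfy $|K(x,y)|\le g(y)$ for one integrable $g$. We use three classical facts.
\begin{enumerate}
\item[(F1)] If $K(x,y)=\sum_{j=1}^nf_j(x)g_j(y)$ and every $f_ig_j$ is integrable, then $\det(I-K)=\det[\delta_{ij}-\int_\Omega f_ig_j]_{i,j=1}^n$.
\item[(F2)] If a dominated sequence $K_n$ converges pointwise to $K$, then $\det(I-K_n)\to\det(I-K)$.
\item[(F3)] If the pair $K,K'$ is dominated, then $\det\big((I-K)(I-K')\big)=\det(I-K)\det(I-K')$.
\end{enumerate}
The first follows from the Cauchy--Binet formula and the second from Hadamard's inequality. For the third, which is needed only for Theorem \ref{thm:2}, see \cite[Section 3.4]{AGZ}.

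\section{Hermitian Brownian motion with drifts}\label{sec:drift}

Let $V(x)=\prod_{i<j}(x_i-x_j)$, and let $B$ be standard Brownian motion in $\R^n$. If $f$ is a symmetric function on $\R^n$ and $X$ is Hermitian, write $f(X)$ for the value of $f$ at the eigenvalues of $X$.

\begin{lem}\label{lem:V}
For bounded measurable symmetric $f$, $x\in\R^n$ and $t>0$,
\begin{equation}\label{eq:V}
V(x)\,\E f(\diag(x)+H(t))=\E\,(Vf)(x+B(t)).
\end{equation}
\end{lem}

\begin{proof}
Both sides integrate $f$ against a permutation invariant signed measure with Gaussian tails. Such a measure has an entire Fourier transform, so it is determined by its symmetric moments. We may therefore take $f$ to be a symmetric polynomial. Then $f(X)$ is a unitarily invariant polynomial in the entries of $X$. So is its matrix Laplacian $Lf$, which is thus again a symmetric polynomial in the eigenvalues.

We compute $Lf$ at $\diag(x)$, with the $x_i$ distinct. The diagonal directions contribute $\nabla^2f$. Each pair $i<j$ gives two more unit directions, $(E_{ij}+E_{ji})/\sqrt2$ and $\ii(E_{ij}-E_{ji})/\sqrt2$, where the $E_{ij}$ are the matrix units. A step of size $\varepsilon$ in either direction changes only a $2\times2$ block. It moves $x_i$ by $\varepsilon^2/(2(x_i-x_j))+O(\varepsilon^4)$ and $x_j$ by the opposite amount. Hence
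$$Lf=\nabla^2f+2\sum_{i<j}\frac{\partial_if-\partial_jf}{x_i-x_j}=V^{-1}\nabla^2(Vf).$$
The second equality uses $\nabla^2V=0$, which holds because $\nabla^2V$ is antisymmetric and has lower degree than $V$. Iterating gives $Ve^{tL/2}f=e^{t\nabla^2/2}(Vf)$, both series being finite. This is \eqref{eq:V}.
\end{proof}

Fix distinct reals $\mu_1,\dots,\mu_n$, and let $M(t)=H(t)+t\,\diag(\mu)$. Put
$$P(z)=\prod_i(z-\mu_i),\qquad \ell_j(z)=\frac{P(z)}{P'(\mu_j)(z-\mu_j)},$$
so that $\ell_j(\mu_i)=\delta_{ij}$. Define
\begin{equation}\label{eq:phipsi}
\phi_j(t,x)=e^{\mu_jx-t\mu_j^2/2},\qquad
\psi_j(t,y)=\ell_j(-\partial_y)\,p_t(y)=\frac1{2\pi\ii}\int_{\gamma_{ver}}e^{tz^2/2-yz}\ell_j(z)\,dz.
\end{equation}
Since $\phi_i(t,y)p_t(y)=p_t(y-t\mu_i)$, integration by parts gives
\begin{equation}\label{eq:orth}
\int_\R\phi_i(t,y)\psi_j(t,y)\,dy=\ell_j(\mu_i)=\delta_{ij}.
\end{equation}

\begin{prop}\label{prop:one}
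For $t>0$ and $h\in\R$,
$$\PP(\lmax(M(t))\le h)=\det(I-K)_{L^2[h,\infty)},\qquad K(x,y)=\sum_j\phi_j(t,x)\psi_j(t,y).$$
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq:weight}
\frac{V(y)}{V(t\mu)}\prod_ip_t(y_i-t\mu_i)=\det\big[\phi_i(t,y_i)\psi_j(t,y_i)\big]_{i,j}.
\end{equation}
The right side divided by $\prod_ip_t(y_i-t\mu_i)$ is $\det[\psi_j(t,y_i)/p_t(y_i)]$. This is an antisymmetric polynomial of degree less than $n$ in each variable, hence a constant multiple of $V(y)$. Both sides of \eqref{eq:weight} have integral $1$, by Lemma \ref{lem:V} with $f=1$ and by \eqref{eq:orth}. This proves the claim.

By Lemma \ref{lem:V}, the probability is the integral of \eqref{eq:weight} over $(-\infty,h]^n$. Row $i$ involves only $y_i$, so this integral is $\det[\int_{-\infty}^h\phi_i\psi_j]=\det[\delta_{ij}-\int_h^\infty\phi_i\psi_j]$. Now apply (F1).
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:arith}

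Set $t=\Delta^2$, $m=n-1$ and $\mu_j=-j$ for $0\le j\le m$. By unitary invariance and Brownian scaling, $\Delta(\lmax(H_n^{\mathrm{reg}}+H(1))-\lambda_1^n)$ has the law of $\lmax(M(t))$. Apply Proposition \ref{prop:one} with $h=a+\log m$, and shift $x$ and $y$ by $\log m$. Since $P'(-j)=(-1)^jj!\,(m-j)!$, the probability in the theorem equals $\det(I-K^{(m)})_{L^2[a,\infty)}$, where
\begin{align*}
K^{(m)}(x,y)&=\sum_{j=0}^m\frac{(-1)^j}{m^j}\binom mje^{-tj^2/2-jx}\,\frac1{2\pi\ii}\int_{\gamma_{ver}}e^{tz^2/2-yz}\,\frac{g_m(z)}{z+j}\,dz,\\
g_m(z)&=\frac{z(z+1)\cdots(z+m)}{m!\,m^z}.
\end{align*}
As $m\to\infty$, we have $m^{-j}\binom mj\to1/j!$, and $g_m(z)\to1/\Gamma(z)$ by Euler's limit formula. Moreover $m^{-j}\binom mj\le1/j!$, and for real $v$,
$$|g_m(1+\ii v)|=\frac{m+1}m\prod_{l=1}^{m+1}\Big(1+\frac{v^2}{l^2}\Big)^{1/2}\le2\Big(\frac{\sinh\pi v}{\pi v}\Big)^{1/2}\le2e^{\pi|v|/2}.$$
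So for $x\ge a$ and $z=1+\ii v$, the integrand of the $j$th term is bounded in modulus by
$$e^{-y}\cdot\frac{e^{-ja}}{j!}\cdot e^{t(1-v^2)/2+\pi|v|/2}.$$
This is summable in $j$ and integrable in $v$. Therefore $|K^{(m)}(x,y)|\le C_{a,t}\,e^{-y}$ for all $m$, and
\begin{equation}\label{eq:series}
K^{(m)}(x,y)\to\sum_{j\ge0}\frac{(-1)^j}{j!}e^{-tj^2/2-jx}\,\frac1{2\pi\ii}\int_{\gamma_{ver}}\frac{e^{tz^2/2-yz}}{\Gamma(z)(z+j)}\,dz.
\end{equation}
By (F2), the Fredholm determinants converge too.

Finally, \eqref{eq:series} is the residue expansion of the $\zeta$-integral in $K_\Delta$, since $\Gamma$ has residue $(-1)^j/j!$ at $-j$. To justify the expansion, close $\gamma_{rec}$ by the cross-cut $\Re\zeta=-N-1/2$ and let the integer $N$ tend to infinity. The factor $e^{-t\zeta^2/2+x\zeta}$ has Gaussian decay in the half-strip. The function $\Gamma$ is uniformly bounded on $\gamma_{rec}$ and on the cross-cuts, because $|\Gamma(\zeta)|\le|\Gamma(\zeta+1)|$ when $\Re\zeta\le-1$. So the error tends to zero. \qed

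\section{Proof of Theorem \ref{thm:2}}\label{sec:airy}

We extend Proposition \ref{prop:one} to several times, prove one estimate, and then take the limit.

\subsection{Several times}

The next formula is of Eynard--Mehta type. As in \cite{TW}, we obtain it by factoring out the triangular part of the kernel. Time inversion is used for this model in \cite{Rah} as well.

\begin{prop}\label{prop:multi}
Let the $\mu_j$ be distinct and negative, let $0<t_1<\dots<t_k$ and $h_1,\dots,h_k\in\R$, and put $\Omega=\{(r,x):1\le r\le k,\ x\ge h_r\}$. Then
$$\PP(\lmax(M(t_r))\le h_r,\ 1\le r\le k)=\det(I-K)_{L^2(\Omega)},$$
where $K(r,x;s,y)=-p_{t_s-t_r}(y-x)\ind{r<s}+\sum_j\phi_j(t_r,x)\psi_j(t_s,y)$.
\end{prop}

\begin{proof}
Call the probability $q$. For symmetric $f$ let $T_sf(x)=\E f(\diag(x)+H(s))$, which is again symmetric. Put $s_r=1/t_r$ and $f_r(x)=\ind{\max_ix_i\le h_rs_r}$. The process $M(t)$ has the law of $t(\diag(\mu)+H(1/t))$. So the Markov property and unitary invariance give
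$$q=\big(T_{s_k}f_k\,T_{s_{k-1}-s_k}f_{k-1}\cdots T_{s_1-s_2}f_1\big)(\mu),$$
where each operator acts on everything to its right. Multiply by $V(\mu)$ and use Lemma \ref{lem:V} to move $V$ through each $T$. With $Y(t)=t(\mu+B(1/t))$, the result is
$$q=\E\Big[\frac{V(Y(t_1))}{V(t_1\mu)};\ Y_i(t_r)\le h_r\text{ for all }i,r\Big].$$
The $Y_i$ are independent Brownian motions with drifts $\mu_i$. For $x\in\R$ define
$$v_i(r,x)=\phi_i(t_r,x)\,\PP\big(Y_i(t_s)\le h_s\text{ for all }s>r\mid Y_i(t_r)=x\big).$$
Conditioning on $Y(t_1)$ and using \eqref{eq:weight}, we get
\begin{equation}\label{eq:q}
q=\det\Big[\int_{-\infty}^{h_1}v_i(1,y)\psi_j(t_1,y)\,dy\Big]_{i,j}.
\end{equation}

The transition density of $Y_i$ from $(t_r,x)$ to $(t_s,y)$ is $p_{t_s-t_r}(y-x)\phi_i(t_s,y)/\phi_i(t_r,x)$. Decomposing according to the last $s>r$, if any, with $Y_i(t_s)>h_s$ gives
\begin{equation}\label{eq:last}
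\phi_i(t_r,x)=v_i(r,x)+\sum_{s>r}\int_{h_s}^\infty p_{t_s-t_r}(y-x)\,v_i(s,y)\,dy .
\end{equation}
Take $r=1$ and integrate against $\psi_j(t_1,x)$ over $\R$. By \eqref{eq:orth} and $\psi_j(t_1,\cdot)*p_{t_s-t_1}=\psi_j(t_s,\cdot)$, the entries in \eqref{eq:q} equal $\delta_{ij}-\sum_{s\ge1}\int_{h_s}^\infty v_i(s,y)\psi_j(t_s,y)\,dy$. So (F1) gives $q=\det(I-R)$, where $R(r,x;s,y)=\sum_jv_j(r,x)\psi_j(t_s,y)$.

Let $N(r,x;s,y)=p_{t_s-t_r}(y-x)\ind{r<s}$. On $\Omega$, \eqref{eq:last} reads $\phi_i=(I+N)v_i$, so $I-K=(I+N)(I-R)$. Also $\det(I+N)=1$, since $N$ is strictly triangular in $r,s$. The proposition follows from (F3) once we check that $N$ and $R$ are dominated.

Conjugate by $e^{\kappa_sy-\kappa_rx}$, with $\kappa_r=1-r/k$. For $r<s$ and $y\ge h_s$,
\begin{equation}\label{eq:conj}
e^{\kappa_sy-\kappa_rx}p_{t_s-t_r}(y-x)=e^{-(s-r)y/k}\cdot e^{\kappa_r(y-x)}p_{t_s-t_r}(y-x)\le Ce^{-y/k}.
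\end{equation}
The conjugate of $R$ obeys the same bound, because $0\le v_j\le\phi_j$ is bounded on $\Omega$ and $\psi_j$ has Gaussian decay.
\end{proof}

\subsection{An estimate along the rays}

\begin{lem}\label{lem:rays}
Let $\epsilon_1,\dots,\epsilon_n>0$ satisfy $\sum_j\epsilon_j^3=1$. Put $\epsilon=\max_j\epsilon_j$ and
$$\Phi(z)=\prod_j(1+\epsilon_jz)\,e^{-\epsilon_jz+\epsilon_j^2z^2/2}.$$
As $\epsilon\to0$, $\Phi(z)\to e^{z^3/3}$ uniformly on compact sets. Moreover, for all $\rho\ge0$,
$$\max\Big\{|\Phi(\rho e^{\pm\ii\pi/3})|,\ |\Phi(\rho e^{\pm4\ii\pi/5})|^{-1}\Big\}\le\exp\Big(-\frac{\rho^3}{10(1+\epsilon\rho)}\Big).$$
\end{lem}

\begin{proof}
The derivative of $\log(1+u)-u+u^2/2$ is $u^2/(1+u)$. Hence, for $z\notin(-\infty,-1/\epsilon]$,
$$\log\Phi(z)=\sum_j\epsilon_j^3\int_0^1\frac{z^3}{1+s\epsilon_jz}\,s^2\,ds.$$
Thus $3\log\Phi(z)$ is an average of the numbers $z^3/(1+\eta z)$ over $0\le\eta\le\epsilon$. This gives the convergence.

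If $z=\rho e^{\ii\vartheta}$ with $0<\vartheta<\pi$, each of these numbers has modulus at least $\rho^3/(1+\epsilon\rho)$ and argument in $[2\vartheta,3\vartheta]$. For $\vartheta=\pi/3$, the cosine is at most $-1/2$ on this interval. For $\vartheta=4\pi/5$, it is at least $\cos(2\pi/5)>3/10$. The lower rays follow by complex conjugation.
\end{proof}

\subsection{The limit}

Fix $\tau_1<\dots<\tau_k$ and $\xi_1,\dots,\xi_k$. By unitary invariance we may take $H_n^0=\diag(\nu)$. For fixed $n$, every quantity in the theorem is continuous in $\nu$. After a sufficiently small perturbation for each $n$, we may therefore assume that the $\nu_j$ are distinct. Put
$$c=d_nn^{1/3},\qquad \mu_j=c(\nu_j-b_n),\qquad \epsilon_j=-1/\mu_j.$$
The definitions of $a_n$, $b_n$ and $d_n$ say that
$$S_1:=\sum_j\epsilon_j=\frac{n(a_n-b_n)}c,\qquad S_2:=\sum_j\epsilon_j^2=\frac n{c^2},\qquad\sum_j\epsilon_j^3=1.$$
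The hypothesis says that $\epsilon=\max_j\epsilon_j\to0$. Hence $S_2\ge1/\epsilon\to\infty$, and $\theta_r:=1-2\tau_r/S_2\to1$. For large $n$, set
$$\tau_r'=\tau_r/\theta_r,\qquad\xi_r'=\xi_r/\theta_r,\qquad t_r=S_2/\theta_r=S_2+2\tau_r'.$$
Then $\tau_r'\to\tau_r$, $\xi_r'\to\xi_r$ and $0<t_1<\dots<t_k$.

The event $\bar\lambda_n(\tau_r)\le\xi_r$ is
$$\lmax\big(\diag(\nu)+H(\theta_r/n)\big)-b_n\le\theta_r(a_n-b_n)+c\,\xi_r/n.$$
Multiplied by $ct_r=n/(c\theta_r)$, it becomes
$$\lmax\big(t_r\diag(\mu)+\tilde H(t_r)\big)\le S_1+\xi_r',\qquad\text{where }\tilde H(t)=ct\,H\big(1/(c^2t)\big).$$
The process $\tilde H$ has the law of $H$, so Proposition \ref{prop:multi} applies with $h_r=S_1+\xi_r'$.

Move the contour in \eqref{eq:phipsi} to $\mathcal R$, and write the sum over $j$ as a sum of residues at $w=\mu_j$:
$$\sum_j\phi_j(t_r,x)\psi_j(t_s,y)=\frac1{(2\pi\ii)^2}\int_{\mathcal L}dw\int_{\mathcal R}dz\;\frac{e^{t_sz^2/2-yz}P(z)}{e^{t_rw^2/2-xw}P(w)}\,\frac1{z-w}.$$
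Both steps are justified by Gaussian decay, in the sectors $\pi/3\le|\arg z|\le\pi/2$ and $|\arg w|\ge4\pi/5$. Now shift $x$ by $h_r$ and $y$ by $h_s$, so that $x,y\ge0$. Since $P(z)e^{-S_1z+S_2z^2/2}=P(0)\Phi(z)$, the integral becomes exactly
\begin{equation}\label{eq:Jn}
\frac1{(2\pi\ii)^2}\int_{\mathcal L}dw\int_{\mathcal R}dz\;\frac{\Phi(z)e^{\tau_s'z^2-\xi_s'z}}{\Phi(w)e^{\tau_r'w^2-\xi_r'w}}\cdot\frac{e^{xw-yz}}{z-w}.
\end{equation}

The last factor has modulus at most $e^{-y}$, because $\Re w\le0$ and $\Re z\ge1$. Choose $A>\max_r\{|\tau_r|,|\xi_r|\}$. For large $n$ we have $|\tau_r'|,|\xi_r'|\le A$ and $\epsilon\le1/(20A)$. By Lemma \ref{lem:rays}, at distance $\rho$ from the origin along the rays, the numerator of the first factor and the reciprocal of its denominator are both bounded by
$$\exp\Big(-\frac{\rho^3}{10+\rho/(2A)}+A\rho^2+A\rho\Big)=e^{-A\rho^2+O(\rho)}.$$
On the vertical segment of $\mathcal R$, the numerator converges uniformly. So \eqref{eq:Jn} is bounded by $Ce^{-y}$, and by dominated convergence it tends to $J(\tau_r,x+\xi_r;\tau_s,y+\xi_s)$.

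The other part of the kernel is $-p_{2(\tau_s'-\tau_r')}(y+\xi_s'-x-\xi_r')\ind{r<s}$, which tends to the first term of \eqref{eq:airy}. After the conjugation in \eqref{eq:conj}, both parts are bounded by $Ce^{-y/k}$, uniformly in large $n$. The theorem follows from (F2). \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:flat}

Neither side changes when a negative $a$ is replaced by $0$, so let $a\ge0$. Both sides are continuous in $\beta$. On the left, this is because $\Pi_{flat}$ has no atoms and is continuous in law. On the right, use (F2) with a fixed contour in $\Re w>0$. We may thus assume that the $\beta_i$ are distinct.

\textbf{A finite Markov chain.} Let $G(i,j)$ be the last passage time from $(1,1)$ to $(i,j)$, and let $k_i(t)=\#\{j:G(i,j)\le t\}$. Since the weights are memoryless, $k(t)$ is a Markov chain started at $0$. Its states are the integer vectors with
$$k_1\ge\dots\ge k_n\ge0,\qquad k_i\le n+1-i.$$
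The coordinate $k_i$ increases by one at rate $\beta_i+\beta_{n-k_i}$ whenever the result is a state. The variable $\Pi_{flat}$ is the time of absorption at $k^*=(n,n-1,\dots,1)$.

For a polynomial $Q$, let $[Q]$ be the row vector $\big(Q(\beta_j)e^{\beta_jt}-Q(-\beta_j)e^{-\beta_jt}\big)_{j=1}^n$. Define
$$Q_{i,l}(z)=\prod_{p=i+1}^n\frac{z-\beta_p}{\beta_i-\beta_p}\prod_{p=n-l+1}^n\frac{z+\beta_p}{\beta_i+\beta_p},$$
and let $F_k(t)$ be the determinant whose $i$th row is $e^{-\beta_it}[Q_{i,k_i}]$. We claim that $F_k(t)$ is the probability of absorption by time $t$, starting from $k$. It suffices to check the backward equation, which is a finite linear system, and the initial values.

\textbf{The backward equation.} Differentiating row $i$ in $t$ replaces $Q_{i,k_i}$ by $(z-\beta_i)Q_{i,k_i}$. There are three cases.
\begin{itemize}
\item Suppose $k_i$ can increase. Then $(z-\beta_i)Q_{i,k_i}=(\beta_i+\beta_{n-k_i})(Q_{i,k_i+1}-Q_{i,k_i})$. So the row contributes $(\beta_i+\beta_{n-k_i})(F_{k+e_i}-F_k)$, as required.
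\item Suppose $i>1$ and $k_i=k_{i-1}$. Then $(z-\beta_i)Q_{i,k_i}$ is a constant multiple of $Q_{i-1,k_{i-1}}$, so the contribution is zero.
\item Suppose $k_i=n+1-i$. Then $(z-\beta_i)Q_{i,k_i}$ and all $Q_{h,k_h}$ with $h<i$ vanish at $\pm\beta_j$ for every $j\ge i$. The first $i$ rows are thus supported on $i-1$ columns, and the contribution is zero.
\end{itemize}

\textbf{The initial values.} At $t=0$ the matrix for $k^*$ is lower triangular with unit diagonal, so $F_{k^*}(0)=1$. If $k\ne k^*$, then $k_i\le n-i$ for some $i$, and $\deg Q_{h,k_h}=n-h+k_h\le2(n-i)$ for all $h\ge i$. The odd parts of these $n-i+1$ polynomials lie in a space of dimension $n-i$. At $t=0$ the vector $[Q]$ is a linear function of the odd part of $Q$, so these rows are dependent and $F_k(0)=0$. This proves the claim.

\textbf{The Fredholm determinant.} We now know that $\PP(\Pi_{flat}\le a)=F_0(a)$. Let $\ell_i$ be the Lagrange polynomials for the nodes $\beta_1,\dots,\beta_n$. Then $Q_{i,0}=\ell_i+\sum_{h<i}Q_{i,0}(\beta_h)\ell_h$, so row operations replace each $Q_{i,0}$ by $\ell_i$. This gives
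$$F_0(a)=\det\big[\delta_{ij}-\ell_i(-\beta_j)e^{-(\beta_i+\beta_j)a}\big]_{i,j}=\det\Big[\delta_{ij}-\int_a^\infty f_ig_j\Big]_{i,j},$$
where
$$f_i(x)=\frac{e^{-\beta_ix}}{\prod_{p\ne i}(\beta_p-\beta_i)},\qquad g_j(y)=e^{-\beta_jy}\prod_{p}(\beta_p+\beta_j).$$
By the residue theorem, the kernel in Theorem \ref{thm:3} is $\sum_jf_j(x)g_j(y)$. The theorem follows from (F1). \qed

\end{document}
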